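\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}

\title[$\ell_p$ and non-commutative Lorentz spaces]{A short proof that $\ell_p$ does not embed into non-commutative Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\M,\tau)$ be a semi-finite von Neumann algebra and let $0<p,q<\infty$ with $p\neq q$ and $p\neq 2$. Randrianantoanina proved that $L_{p,q}(\M,\tau)$ contains no copy of $\ell_p$. We give a short proof of this theorem, for the whole range of indices, from the basic properties of singular values, Fatou's lemma and the parallelogram law. The argument also shows that $\ell_p$ is not strongly embedded into $L_p(\M,\tau)$ when $p\neq 2$.
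\end{abstract}

\maketitle

\section{Introduction}

Which sequence spaces $\ell_r$ a given function space contains is one of the oldest questions of Banach space theory. For the Lorentz spaces $L_{p,q}$ the two indices play different roles. Sums of $n$ disjoint functions with a common distribution grow like $n^{1/p}$, yet it is $\ell_q$, and not $\ell_p$, that is found inside the space. Carothers and Dilworth \cite{CD1,CD2} obtained the following.

\begin{theorem}\label{commutative}
If $0<p,q<\infty$ and $p\notin\{2,q\}$, then no subspace of $L_{p,q}[0,\infty)$ is isomorphic to $\ell_p$.
\end{theorem}

Randrianantoanina \cite{R} extended Theorem~\ref{commutative} to the spaces $L_{p,q}(\M,\tau)$ over an arbitrary semi-finite von Neumann algebra. The proof in \cite{R} starts from a non-commutative Kadec--Pe\l czy\'nski decomposition. For $p<2$ it goes on to use the non-commutative Khintchine inequalities, real interpolation and a disjointification in matrix algebras over $\M$. For $p>2$ it uses a dichotomy for symmetric basic sequences in spaces of type~2. Both cases end with the commutative theory of disjoint sequences. We know of no other proof of the full statement. For more recent work on embeddings of these spaces, see \cite{GHSY,HSSZ}.

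The aim of this note is to prove the theorem of \cite{R} directly, with none of these tools and without assuming Theorem~\ref{commutative}. There are two steps. By truncation, any $\ell_p$-basis in $L_{p,q}(\M,\tau)$, $p\neq2$, has blocks of norm about one that tend to zero in measure (Proposition~\ref{blocks}). Along such a sequence the $q$-th power of the quasi-norm is asymptotically additive (Lemma~\ref{additive}). A suitable sum of $m$ blocks then has size $m^{1/p}$ and also size $m^{1/q}$, so $p=q$.

Both steps have classical sources. That sequences tending to zero in measure give rise to $\ell_q$ is known: see \cite{CD2,R}, and, for real interpolation spaces, Levy \cite{L} and L\'opez Molina \cite{LM}. We prove the form we need by adapting the argument of Brezis and Lieb \cite{BL}. The truncation at height proportional to $n^{1/p}$ is that of the Kolmogorov--Feller weak law of large numbers \cite[Chapter~VII]{F}. The closest non-commutative precedent known to us is the estimate $o(n^{1/p})$ of Haagerup, Rosenthal and Sukochev \cite[Section~3]{HRS} for sums of unconditional sequences with uniformly integrable $p$-th powers, in $L_p$ of a finite algebra, $1\le p<2$. For $p>2$ we use the Hilbert space case of Pitt's compactness argument and a gliding hump with projections of finite trace, a device also used in \cite{R}. What shortens the proof is that we only ask the blocks to be small \emph{in measure}. For this, estimates in $L_2$ and in $\M$ suffice, whatever $p$ and $q$ are.

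Section~2 lists the facts on singular values that we use. Section~3 contains the two steps, the theorem and an application to $L_p(\M,\tau)$.

\section{Definitions and preliminaries}

Throughout, $\M$ is a von Neumann algebra with a faithful normal semi-finite trace $\tau$, and $\Mt$ is the $*$-algebra of $\tau$-measurable operators. We write $\|\cdot\|_\infty$ for the operator norm and $f^\perp={\bf 1}-f$ for a projection $f$. For $x\in\Mt$, let $e^{|x|}$ be the spectral measure of $|x|$, and let $l(x)$ and $r(x)$ be the left and right support projections of $x$; these have the same trace. The \emph{singular value function} of $x$ is
$$
\mu_t(x)=\inf\{s\ge0:\ \tau(e^{|x|}(s,\infty))\le t\},\qquad t>0.
$$
It is finite and non-increasing, $\mu_t(\alpha x)=|\alpha|\mu_t(x)$ for scalars $\alpha$, and $\mu_t(x)\le\|x\|_\infty$ for $x\in\M$. The following standard properties can be found in \cite[Section~2]{FK}.
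\begin{itemize}
\item[(a)] $\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y)$.
\item[(b)] $\mu_t(x^*)=\mu_t(x)$, and $\mu_t(uxv)\le\mu_t(x)$ for contractions $u,v\in\M$.
\item[(c)] $\mu_t(x)\le s$ if and only if $\tau(e^{|x|}(s,\infty))\le t$. In particular $\mu_t(xf)=\mu_t(fx)=0$ if $f$ is a projection with $\tau(f)\le t$.
\item[(d)] The norm of the Hilbert space $L_2(\M,\tau)$ is given by $\|x\|_2^2=\tau(x^*x)=\int_0^\infty\mu_t(x)^2\,dt$. Hence $\mu_t(x)\le t^{-1/2}\|x\|_2$.
\end{itemize}
By the parallelogram law, for $h_1,\dots,h_n\in L_2(\M,\tau)$,
\begin{equation}\label{signs}
\min_{\theta_i=\pm1}\Big\|\sum_{i=1}^n\theta_ih_i\Big\|_2^2
\le\sum_{i=1}^n\|h_i\|_2^2
\le\max_{\theta_i=\pm1}\Big\|\sum_{i=1}^n\theta_ih_i\Big\|_2^2 .
\end{equation}

A sequence $\{x_k\}$ converges to $x$ \emph{in measure} if $\mu_t(x_k-x)\to0$ for every $t>0$. In that case (a) shows that $\mu_t(x_k)\to\mu_t(x)$ at each continuity point of $\mu(x)$, and so for almost every $t$. A subspace of a quasi-normed space of measurable operators is \emph{strongly embedded} if the quasi-norm topology and the measure topology agree on it.

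\section{Copies of $\ell_p$ in Lorentz spaces}

Fix $0<p,q<\infty$. The Lorentz space $L_{p,q}(\M,\tau)$ consists of the operators $x\in\Mt$ for which
$$
\|x\|=\Big(\int_0^\infty\mu_t(x)^q\,d(t^{q/p})\Big)^{1/q}<\infty .
$$
By (a) this is a quasi-norm. A norm sign without a subscript always refers to it. Since $\mu(x)$ is non-increasing,
\begin{equation}\label{weak}
\mu_t(x)\le t^{-1/p}\|x\|,\qquad t>0.
\end{equation}

We start with an identity of Brezis--Lieb type.

\begin{lemma}\label{additive}
Let $\{y_k\}$ be a bounded sequence in $L_{p,q}(\M,\tau)$ that tends to zero in measure. Then for every $y\in L_{p,q}(\M,\tau)$,
$$
\lim_{k\to\infty}\big(\|y+y_k\|^q-\|y_k\|^q\big)=\|y\|^q .
$$
\end{lemma}

\begin{proof}
Let $(u_k,v_k)$ stand for either $(y+y_k,y_k)$ or $(y_k,y+y_k)$, and let $(u,v)$ be its limit in measure, that is, $(y,0)$ or $(0,y)$. Fix $0<\varepsilon<1$. We have $u_k=v_k\pm y$, and $\alpha+\beta\le\max\{\alpha/(1-\varepsilon),\beta/\varepsilon\}$ for $\alpha,\beta\ge0$. So by (a) the functions
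$$
(1-\varepsilon)^{-q}\mu_{(1-\varepsilon)t}(v_k)^q+\varepsilon^{-q}\mu_{\varepsilon t}(y)^q-\mu_t(u_k)^q
$$
are non-negative. They converge for almost every $t$ to the same expression in $u$ and $v$. Apply Fatou's lemma for the measure $d(t^{q/p})$ and cancel the integral of the middle term, which is finite. With $\kappa=(1-\varepsilon)^{-q-q/p}$ this gives
$$
\kappa\|v\|^q-\|u\|^q\le\liminf_{k\to\infty}\big(\kappa\|v_k\|^q-\|u_k\|^q\big).
$$
Since $\{v_k\}$ is bounded, we may let $\varepsilon\to0$ and replace $\kappa$ by $1$. The two choices of $(u_k,v_k)$ now give the two inequalities required.
\end{proof}

The next result is the only place where $p\neq2$ is needed. It allows $p=q$.

\begin{proposition}\label{blocks}
Let $p\neq2$, and let $\{x_k\}$ be a sequence in $L_{p,q}(\M,\tau)$ such that
\begin{equation}\label{upper}
\Big\|\sum_k\alpha_kx_k\Big\|\le\Big(\sum_k|\alpha_k|^p\Big)^{1/p}
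\end{equation}
for all finitely supported scalar sequences $\{\alpha_k\}$. Then there are successive non-empty finite sets $F_1,F_2,\dots\subset\mathbb N$ and choices of signs such that
$$
y_j=|F_j|^{-1/p}\sum_{k\in F_j}\pm x_k
$$
tends to zero in measure.
\end{proposition}

\begin{proof}
The hypothesis passes to the tails of $\{x_k\}$. It is therefore enough, given $\delta>0$, to find one block
$$
y=n^{-1/p}\sum_{i=1}^n\theta_ix_{k_i},\qquad k_1<\dots<k_n,\quad\theta_i=\pm1,
$$
with $\mu_{3\delta}(y)\le\delta$. Let $\eta>0$; its value will depend only on $p$ and $\delta$. Note that $\|x_k\|\le1$, so $\mu_t(x_k)\le t^{-1/p}$.

\smallskip
\noindent{\it Claim: For some $n\ge1$, the set $K=\{k:\ \mu_{\delta/n}(x_k)\le\eta n^{1/p}\}$ is infinite.}

Suppose not. For $0<t\le\delta$, the integer $n=\lfloor\delta/t\rfloor$ satisfies $t\le\delta/n$ and $n\ge\delta/(2t)$, so $\liminf_k\mu_t(x_k)\ge\eta(\delta/(2t))^{1/p}$. Fatou's lemma then gives the contradiction
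$$
1\ge\liminf_{k\to\infty}\|x_k\|^q\ge\eta^q(\delta/2)^{q/p}\int_0^\delta t^{-q/p}\,d(t^{q/p})=\infty .
$$

Fix such an $n$ and put $\lambda=\eta n^{1/p}$.

\smallskip
\noindent{\it Case $p<2$.} Take any $k_1<\dots<k_n$ in $K$. Write $x_{k_i}=a_i+b_i$, where $a_i=x_{k_i}e^{|x_{k_i}|}(\lambda,\infty)$. By (c), $\mu_{\delta/n}(a_i)=0$, so by (a), $\mu_\delta(\sum_i\theta_ia_i)=0$ for all signs. Also $\mu_t(b_i)\le\min\{\lambda,t^{-1/p}\}$, whence
$$
\|b_i\|_2^2\le\int_0^\infty\min\{\lambda^2,t^{-2/p}\}\,dt=\frac{2\lambda^{2-p}}{2-p}.
$$
By \eqref{signs} there are signs for which
$$
\Big\|\sum_{i=1}^n\theta_ib_i\Big\|_2^2\le\frac{2n\lambda^{2-p}}{2-p}=\frac{2\eta^{2-p}}{2-p}\,n^{2/p}.
$$
For these signs (a) and (d) give $\mu_{3\delta}(y)^2\le 2\eta^{2-p}/((2-p)\delta)$, which is at most $\delta^2$ for small $\eta$.

\smallskip
\noindent{\it Case $p>2$.} We first check that for every projection $f$ of finite trace,
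\begin{equation}\label{corner}
\lim_{k\to\infty}\|x_k-f^\perp x_kf^\perp\|_2=0 .
\end{equation}
Put $Px=x-f^\perp xf^\perp=fx+f^\perp xf$. By (b), (c), (d) and \eqref{weak}, we have $\|Px\|_2\le C\|x\|$, where $C^2=4\int_0^{\tau(f)}t^{-2/p}\,dt<\infty$. By \eqref{signs} and \eqref{upper}, $\sum_{k\in F}\|Px_k\|_2^2\le C^2|F|^{2/p}$ for every finite set $F$. As $2/p<1$, this proves \eqref{corner}.

We now choose $k_1<\dots<k_n$ in $K$ and mutually orthogonal projections $f_1,\dots,f_n$ of finite trace. At step $i$, let $f=\sum_{j<i}f_j$ and use \eqref{corner} to pick $k_i\in K$, beyond the earlier indices, such that
$$
z_i=f^\perp x_{k_i}f^\perp\quad\text{satisfies}\quad\|x_{k_i}-z_i\|_2\le\lambda/n .
$$
Write $z_i=a_i+b_i+c_i$, where
$$
a_i=z_ie^{|z_i|}(\lambda,\infty),\qquad
b_i=z_ie^{|z_i|}(\lambda/n,\lambda],\qquad
c_i=z_ie^{|z_i|}[0,\lambda/n].
$$
Since $\mu_t(z_i)\le\mu_t(x_{k_i})\le t^{-1/p}$, property (c) shows that $\mu_{\delta/n}(a_i)=0$ and that the supports of $b_i$ have finite trace. These supports lie under $f^\perp$, so we may take $f_i=l(b_i)\vee r(b_i)$.

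As before, $\mu_\delta(\sum_ia_i)=0$. Since $b_i=f_ib_if_i$ and the $f_i$ are orthogonal, $\|\sum_ib_i\|_\infty=\max_i\|b_i\|_\infty\le\lambda$. By the triangle inequality, $\|\sum_ic_i\|_\infty\le\lambda$ and $\|\sum_i(x_{k_i}-z_i)\|_2\le\lambda$. With all signs equal to $1$, (a) and (d) give
$$
\mu_{3\delta}(y)\le n^{-1/p}\big(2\lambda+\delta^{-1/2}\lambda\big)=(2+\delta^{-1/2})\eta,
$$
which is at most $\delta$ for small $\eta$.
\end{proof}

The main theorem of \cite{R} now follows.

\begin{theorem}\label{main}
Let $0<p,q<\infty$ with $p\neq q$ and $p\neq2$. Then no subspace of $L_{p,q}(\M,\tau)$ is isomorphic to $\ell_p$. This applies in particular to the Lorentz--Schatten ideal $S_{p,q}$.
\end{theorem}

\begin{proof}
Suppose that $\{x_k\}$ is equivalent to the unit vector basis of $\ell_p$. After scaling, there is $c>0$ such that
$$
c\Big(\sum_k|\alpha_k|^p\Big)^{1/p}\le\Big\|\sum_k\alpha_kx_k\Big\|\le\Big(\sum_k|\alpha_k|^p\Big)^{1/p}.
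$$
The blocks $\{y_j\}$ of Proposition~\ref{blocks} tend to zero in measure. They correspond to disjoint unit vectors of $\ell_p$, so they satisfy the same two inequalities. Passing to a subsequence, we may assume that $\|y_j\|^q\to\gamma>0$.

By Lemma~\ref{additive}, $\|y+y_j\|^q\to\|y\|^q+\gamma$ for each fixed $y$. We can therefore choose $j_1<j_2<\cdots$ one at a time so that the sums $s_0=0$, $s_m=y_{j_1}+\dots+y_{j_m}$ satisfy
$$
\gamma/2\le\|s_m\|^q-\|s_{m-1}\|^q\le2\gamma .
$$
Thus for every $m\ge1$,
$$
\gamma m/2\le\|s_m\|^q\le2\gamma m
\qquad\text{and}\qquad
c^qm^{q/p}\le\|s_m\|^q\le m^{q/p}.
$$
This forces $p=q$, a contradiction. The ideal $S_{p,q}$ is the case $\M=B(H)$ with the usual trace.
\end{proof}

Taking $q=p$ in Proposition~\ref{blocks}, we also recover the non-commutative version, proved in \cite{R}, of the theorems of Rosenthal and Kalton on $L_p[0,1]$.

\begin{corollary}
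Let $0<p<\infty$, $p\neq2$. A subspace of $L_p(\M,\tau)$ that contains a copy of $\ell_p$ is not strongly embedded.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{blocks} to a suitably scaled $\ell_p$-basis in the subspace. The resulting blocks tend to zero in measure, while their quasi-norms are bounded away from zero.
\end{proof}

\end{document}
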